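# Uniqueness and existence of irredundant intersections of valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olberding proved that irredundance in an intersection of valuation rings is a topological property when the intersection is a minimal representation. We characterize strong irredundance in arbitrary representations and determine exactly when the minimal representation is unique. A proper integrally closed subring $A$ of a field $F$ has a unique minimal representation if and only if $S\cap gS\neq A\cap gA$ for every nonzero $g\in F$ and every integrally closed subring $S$ of $F$ properly containing $A$. Otherwise $A$ has at least continuum many. The condition holds for all integrally closed domains of valuative dimension at most two, and this bound is sharp. We also replace the Noetherian hypothesis in Olberding's existence theorem by the weakest possible hereditary one, and we answer in the negative a question of Gilmer and Heinzer on $v$-domains.

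**Keywords** Zariski-Riemann space • valuation ring • irredundant intersection • Kronecker function ring • $v$-domain • spectral space

**Mathematics Subject Classification (2020):** 13F30, 13F05, 13A15

## 1 Introduction

The purpose of this article is to find how far topology governs the ways in which a ring can be written as an intersection of valuation rings. Our starting point is the theory of spectral representations in [12]. Its central result [12, Theorem 3.6] states that a member of a *minimal* representation is irredundant if and only if it is strongly irredundant, if and only if it is an isolated point. That theorem leaves three questions. What holds in a representation that is not minimal? When is there only one minimal representation? Which hypotheses force the existence of a strongly irredundant one?

The second question is the most delicate. A Krull domain has just one minimal representation, and so, more generally, does a $v$-domain. The same is true of a vacant domain [2], such as the interval rings recently constructed in [6]. On the other hand, an overring of a polynomial ring in three variables can have uncountably many [12, Example 4.3]. Uniqueness amounts to the ring being an intersection of its critical valuation rings [12, Theorem 3.13], but criticality is itself defined in terms of all closed representations. We know of no earlier criterion in terms of the arithmetic of the ring.

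Section 2 removes the minimality hypothesis from the characterization of strong irredundance. Section 3 contains our main result, Theorem 3.7: a proper integrally closed subring $A$ of a field $F$ has a unique minimal representation if and only if
$$S\cap gS\neq A\cap gA$$
for all $0\ne g\in F$ and all integrally closed subrings $S\supsetneq A$ of $F$. In that case a single closed set of valuation rings decides, by topology alone, which sets represent $A$ and which of their members are irredundant. In all other cases $A$ has at least $2^{\aleph_0}$ minimal representations. As in [12], we work throughout relative to a fixed member $C$ of the intersection.

In Section 4 we verify the criterion in valuative dimension at most two. It follows that an integrally closed overring of a two-dimensional Noetherian domain has at most one strongly irredundant representation, which was known under additional hypotheses on the representations [10]. We also show that irredundant valuation overrings of rank one are critical. This extends a theorem of Heinzer and Ohm and supplies the argument sought in [12, Remark 5.5].

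Section 5 determines the closed sets of valuation rings for which the existence theorem [12, Theorem 5.1] holds hereditarily. In Section 6 we show that a $v$-domain can have an irredundant representation while its maximal Kronecker function ring has none, which answers a question of Gilmer and Heinzer [5, p. 310].

## 2 Spectral representations

In this section $A\subsetneq C\subseteq D$ are sets and $X$ is a *spectral $C$-representation* of $A$ [12, Definition 3.1]. Thus $X$ is a collection of subsets of $D$ with $A=C\cap\bigcap_{B\in X}B$, and $X$ is a spectral space in which the sets
$$\mathcal U(d)=\{B\in X: d\notin B\},\qquad d\in D,$$
are quasicompact and form a subbasis of open sets. We write $\mathcal V(d)$ for the complement of $\mathcal U(d)$ and $\overline Z$ for the closure of $Z\subseteq X$. The closure of a point $B$ is $\mathcal V(B)=\{B'\in X:B\subseteq B'\}$. Hence closed sets are stable under passage to larger members, and open sets under passage to smaller ones.

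A subset $Z$ of $X$ is a *$C$-representation* if $A=C\cap\bigcap_{B\in Z}B$, that is, if $Z$ meets $\mathcal U(c)$ for every $c\in C\setminus A$. In particular, $Z$ is a $C$-representation if and only if $\overline Z$ is. A member $B$ of a $C$-representation $Z$ is *irredundant* if $Z\setminus\{B\}$ is not a $C$-representation. In that case $\mathcal U(c)\cap Z=\{B\}$ for some $c$, so $B$ is isolated in $Z$. The member $B$ is *strongly irredundant* if no proper closed subset $Y$ of $\mathcal V(B)$ makes $(Z\setminus\{B\})\cup Y$ a $C$-representation. Taking $Y=\emptyset$ shows that this implies irredundance. We call $Z$ (strongly) irredundant if all its members are.

We need the following facts from [12, Proposition 2.1 and Lemma 3.2]. If $Y$ is closed, then every member of $Y$ contains a member of the set $\operatorname{Min}Y$ of minimal elements, and the given topology agrees with the patch topology on $\operatorname{Min}Y$. Every closed $C$-representation contains a minimal closed $C$-representation $Y$. The sets $\operatorname{Min}Y$ that arise in this way are the *minimal $C$-representations*.

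A member of $X$ is *$C$-critical* if it lies in every closed $C$-representation. Thus there is a unique minimal $C$-representation precisely when the $C$-critical members form a $C$-representation.

**Theorem 2.1.** *Let $Z\subseteq X$ be any $C$-representation of $A$. Then $B\in Z$ is strongly irredundant in $Z$ if and only if $B$ is isolated in $Z$ and lies in every closed $C$-representation contained in $\overline Z$.*

*Proof.* Put $Z'=Z\setminus\{B\}$, so that $\overline Z=\overline{Z'}\cup\mathcal V(B)$. Suppose $B$ is strongly irredundant. Then $B$ is isolated. If $Y\subseteq\overline Z$ is a closed $C$-representation, then the closure of $Z'\cup(Y\cap\mathcal V(B))$ contains $Y$, so this union is a $C$-representation. Hence $Y\cap \mathcal V(B)=\mathcal V(B)$ and $B\in Y$.

Conversely, assume the two conditions, and let $Y$ be a closed subset of $\mathcal V(B)$ such that $Z'\cup Y$ is a $C$-representation. Then $\overline{Z'}\cup Y$ is a closed $C$-representation in $\overline Z$, so it contains $B$. Since $B\notin\overline{Z'}$, we have $B\in Y$ and $Y=\mathcal V(B)$. ∎

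When $Z$ is a minimal $C$-representation the second condition is automatic, and we recover [12, Theorem 3.6].

**Corollary 2.2.** *A set $Z\subseteq X$ is a strongly irredundant $C$-representation if and only if $Z$ is discrete and $\overline Z$ is a minimal closed $C$-representation. The map $Z\mapsto\operatorname{Min}\overline Z$ is a bijection from the strongly irredundant $C$-representations onto the minimal $C$-representations whose isolated points are dense. Its inverse takes the set of isolated points.*

*Proof.* The first assertion is immediate from Theorem 2.1. Let $Z$ be a dense discrete subset of a closed set $Y$. For $B\in Z$, choose an open set $O$ with $O\cap Z=\{B\}$. Then $O\cap Y\subseteq\mathcal V(B)$. As $O$ is stable under passage to smaller members, $B\in \operatorname{Min}Y$ and $O\cap\operatorname{Min}Y=\{B\}$. Conversely, an isolated point of $\operatorname{Min}Y$ belongs to the dense subset $Z$. So $Z$ is the set of isolated points of $\operatorname{Min}Y$. Finally, if the isolated points of $\operatorname{Min}Y$ are dense in $\operatorname{Min}Y$, then they form a dense discrete subset of $Y$. ∎

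## 3 Minimal representations by valuation rings

The following notation is in force in this section and the next.

- $F$ is a field, and "integrally closed" means integrally closed in $F$.
- $A$ is an integrally closed subring of $F$, and $C$ is a set with $A\subsetneq C\subseteq F$.
- $\mathfrak X$ is the set of valuation rings of $F$ that contain $A$.
- For $y\in F$, $S(y)$ is the integral closure of $A[y]$ in $F$.

We give $\mathfrak X$ the inverse topology. Its *basic* open sets are the finite intersections of the sets $\mathcal U(x)=\{V\in\mathfrak X:x\notin V\}$, $x\in F$. With this topology $\mathfrak X$ is a spectral $C$-representation of $A$ [12, Section 4]. The patch topology on $\mathfrak X$ is finer and compact, and each $\mathcal U(x)$ is open and closed in it. When $C=F$ we omit $C$ from the terminology.

Since $S(y)$ is the intersection of the members of $\mathcal V(y)$, we have $s\in S(y)$ if and only if $\mathcal U(s)\subseteq\mathcal U(y)$. Also, $\mathcal U(y)=\emptyset$ if and only if $y\in A$. If $W\in\mathcal U(y)$, then $1/y\in W$, and $W[y]=\bigcup_n y^nW$ is a valuation ring containing $S(y)$. Moreover,
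$$\text{if $b$ is a unit of $W[y]$, then $by^n\notin W$ for some $n\geq0$},\tag{$*$}$$
since otherwise $W[y]=bW[y]\subseteq W$.

**Definition 3.1.** A ring $R$ with $A\subseteq R\subseteq F$ is *ample* if every nonzero $g\in F$ is a quotient of two elements of $R$ that are not both in $A$. Equivalently, $R\cap gR\ne A\cap gA$ for every nonzero $g\in F$.

A minimal closed representation resembles a minimal closed boundary of a function algebra, and our proof of uniqueness is modeled on the classical proof that the Shilov boundary is unique. (See [1] for the relation of Shilov boundaries to Rees valuations.) The sets $\mathcal U(y)$ take the place of peak sets. The first lemma produces such sets by a partial fraction decomposition, adapted from the usual proof that cohomology on the projective line is finitely generated.

**Lemma 3.2.** *Let $0\neq y\in F$, and let $R$ be a ring with $A[y]\subseteq R\subseteq S(y)$. For every $h\in R[1/y]$ there is $s\in R$ with $\mathcal U(s)=\mathcal U(y)\cap\mathcal U(h)$.*

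*Proof.* Write $h=r/y^e$ with $r\in R$. There is a finitely generated, hence Noetherian, subring $A_0$ of $A$ such that $r$ satisfies a monic equation, say of degree $d$, over $A_0[y]$. Let $q$ bound the degrees in $y$ of its coefficients. Dividing the equation by $y^{qd}$ shows that $r/y^q\in S(1/y)$.

The ring $A_0[y,1/y,r]$ is spanned over $A_0$ by the elements $r^iy^j$ with $0\le i<d$ and $j\in\mathbb Z$. Such an element lies in $R$ if $j\ge0$, and in $S(1/y)$ if $j\le -qi$. The finitely many others span a Noetherian $A_0$-module $E$. So for each $n\geq1$ we can write
$$h^n=s_n+t_n+e_n,\qquad s_n\in R,\quad t_n\in S(1/y),\quad e_n\in E.$$
Some $e_n$ is an $A_0$-linear combination of $e_1,\dots,e_{n-1}$. Hence there is a monic polynomial $p$ of positive degree over $A_0$ with $p(h)=s+t$, where $s\in R$ and $t\in S(1/y)$.

Let $W\in\mathfrak X$. If $y\in W$, then $s\in W$. If $y\notin W$, then $t\in W$, so $s\in W$ if and only if $p(h)\in W$, if and only if $h\in W$. ∎

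**Lemma 3.3.** *Suppose $C$ is a ring. Let $Y$ be a closed $C$-representation, and let $y\in C\setminus A$ be such that $R=C\cap S(y)$ is ample. If $g\in F$ and $Y\cap\mathcal U(y)\subseteq\mathcal U(g)$, then $\mathcal U(z)\subseteq\mathcal U(g)$ for some $z\in R\setminus A$.*

*Proof.* The set $K=Y\cap\mathcal U(y)$ is nonempty and patch compact. In particular $g\neq 0$. We first observe:

(†) If $h\in R[1/y]$ lies in every member of $K$, then it lies in every member of $\mathcal U(y)$.

Indeed, Lemma 3.2 gives $s\in R\subseteq C$ with $\mathcal U(s)=\mathcal U(y)\cap\mathcal U(h)$. This set misses $Y$, so $s\in A$ and the set is empty.

Let $W\in K$. The valuation ring $W[g]$ belongs to $Y$ and contains $g$, so it contains $y$. Thus $y/g^N\in W$ for all large $N$. By patch compactness there is one $N\ge1$ such that
$$y/g^N\in W\quad\text{for all }W\in K.\tag{1}$$

Write $g=a/b$ with $a,b\in R$ not both in $A$. Suppose $a\in A$. Then $b=a/g$ lies in every member of $K$, hence by (†) in every member of $\mathcal U(y)$. Since $\mathcal U(b)\subseteq\mathcal U(y)$, this gives $b\in A$, a contradiction. So $a\notin A$, and $\mathcal U(a^N)$ is a nonempty subset of $\mathcal U(y)$.

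On the other hand, $a^N/y^n\in S(1/y)$ for all large $n$, as in the proof of Lemma 3.2. Therefore there is a largest $n\ge0$ for which $\mathcal U(y)\cap\mathcal U(a^N/y^n)$ is nonempty. By (1) and the maximality of $n$, the element
$$\frac{b^N}{y^n}=\frac{y}{g^N}\cdot\frac{a^N}{y^{n+1}}$$
lies in every member of $K$. By (†) it lies in every member of $\mathcal U(y)$.

Lemma 3.2 gives $z\in R$ with $\mathcal U(z)=\mathcal U(y)\cap\mathcal U(a^N/y^n)$. This set is nonempty, so $z\notin A$. Each $W\in\mathcal U(z)$ contains $b^N/y^n$ but not $g^Nb^N/y^n=a^N/y^n$. Hence $g\notin W$. ∎

**Lemma 3.4.** *Suppose $C$ is a ring. Let $Y$ be a closed $C$-representation, and let $y\in C\setminus A$ be such that $C\cap S(y')$ is ample for every $y'\in (C\cap S(y))\setminus A$. Then every basic open set $O$ containing $Y\cap\mathcal U(y)$ meets every $C$-representation.*

*Proof.* Write $O=\mathcal U(g_1)\cap\dots\cap\mathcal U(g_n)$ and put $y_0=y$. Lemma 3.3 yields successively $y_i\in (C\cap S(y_{i-1}))\setminus A$ with $\mathcal U(y_i)\subseteq\mathcal U(g_i)$. It applies at each step because $\mathcal U(y_{i-1})\subseteq\mathcal U(y)$. Then $\mathcal U(y_n)\subseteq O$, and every $C$-representation meets $\mathcal U(y_n)$. ∎

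The next two lemmas produce competing representations when ampleness fails. They rest on Seidenberg's lemma [8, Theorem 67]: if a local subring of $F$ is integrally closed and contains neither $g$ nor $1/g$, then every polynomial over it with root $g$ has all its coefficients in the maximal ideal.

**Lemma 3.5.** *Let $W\in\mathcal U(y)$, let $S=S(y)$, and let $\mathfrak p$ be the center of $W[y]$ in $S$. Suppose $0\ne g\in F$ and $g,1/g\notin S_{\mathfrak p}$.*

1. *For all integers $n$ and $m>0$ there is $W'\in\mathcal U(y)$ such that $W'\cap S=W\cap S$ and $g^m/y^n$ is a unit in $W'$.*
2. *If $\mathfrak p\ne0$ and $Q$ is the center of $W$ in $A$, then some ring between $A_Q$ and $F$ has Krull dimension at least $3$.*

*Proof.* Let $\Omega$ be an algebraic closure of the residue field of $W[y]$. Let $\mathcal O$ be a valuation ring of $\Omega$ lying over the image of $W$ in that residue field, and let $\pi:S_{\mathfrak p}\to\Omega$ be the residue map. For $s\in S_{\mathfrak p}$ we have $\pi(s)\in\mathcal O$ if and only if $s\in W$. The element $y$ is a unit in $S_{\mathfrak p}$, and $\pi(1/y)$ is a nonzero nonunit of $\mathcal O$.

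By Seidenberg's lemma, $S_{\mathfrak p}[g]/\mathfrak pS_{\mathfrak p}[g]$ is a polynomial ring in the image of $g$ over the residue field of $S_{\mathfrak p}$. So for each $\xi\in\Omega$ the map $\pi$ extends to $\pi_\xi:S_{\mathfrak p}[g]\to\Omega$ with $\pi_\xi(g)=\xi$.

(1) Choose $\xi$ with $\xi^m=\pi(y)^n$. Since $\Omega$ is algebraically closed, $\pi_\xi$ extends to a place $\varphi:F\to\Omega\cup\{\infty\}$. The valuation ring $W'=\varphi^{-1}(\mathcal O)$ satisfies $W'\cap S=W\cap S$, so it contains $A$ and omits $y$. Also $\varphi(g^m/y^n)=1$.

(2) The ring $\pi_0^{-1}(\mathcal O)$ contains $A_Q$, since $A_Q\subseteq S_{\mathfrak p}\cap W$. It has the chain of prime ideals
$$0\subsetneq\mathfrak pS_{\mathfrak p}[g]\subsetneq\ker\pi_0\subsetneq\pi_0^{-1}(\mathfrak M_{\mathcal O}),$$
where $\mathfrak M_{\mathcal O}$ is the maximal ideal of $\mathcal O$. The last two inclusions are strict because of $g$ and $1/y$, respectively. ∎

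**Lemma 3.6.** *Let $y\in F\setminus A$ and $S=S(y)$, and suppose $S\cap gS=A\cap gA$, where $0\neq g\in F$. For every $W\in\mathcal U(y)$, the center $\mathfrak p$ of $W[y]$ in $S$ contains $A\cap gA$, and $g,1/g\notin S_{\mathfrak p}$.*

*Proof.* Both $S\cap gS$ and $S\cap g^{-1}S=A\cap g^{-1}A$ are ideals of $S$ contained in $A$. If $b$ belongs to either one, then $by^n\in A\subseteq W$ for all $n\geq 0$, so $b\in\mathfrak p$ by $(*)$. Thus $\mathfrak p$ contains every denominator in $S$ of $1/g$ and of $g$. ∎

**Theorem 3.7.** *If $C$ is an integrally closed ring, then the following are equivalent.*

1. *$A$ has a unique minimal $C$-representation.*
2. *$A$ has fewer than $2^{\aleph_0}$ minimal $C$-representations.*
3. *$S\cap gS\ne A\cap gA$ for every nonzero $g\in F$ and every integrally closed ring $S$ with $A\subsetneq S\subseteq C$.*

*Proof.* (3) ⇒ (1) For every $y\in C\setminus A$ the ring $C\cap S(y)=S(y)$ is ample. Let $Y$ be a minimal closed $C$-representation and $Y'$ any closed $C$-representation. Suppose there is $V\in Y\setminus Y'$, and choose a basic open neighborhood $O$ of $V$ that misses $Y'$. By minimality, $Y\setminus O$ is not a $C$-representation, so $Y\cap\mathcal U(y)\subseteq O$ for some $y\in C\setminus A$. By Lemma 3.4, $O$ meets $Y'$, a contradiction. Hence $Y$ is contained in every closed $C$-representation.

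(1) ⇒ (2) This is clear.

(2) ⇒ (3) Suppose $S$ and $g$ violate (3), and choose $y\in S\setminus A$. The equality $S\cap gS=A\cap gA$ passes to all rings between $A$ and $S$, so we may assume $S=S(y)$.

For a real number $\rho$, let $Z_\rho$ be the set of $W\in\mathfrak X$ such that, for all integers $n$ and $m>0$,
$$g^m/y^n\in W\ \text{ if }\ n/m>\rho,\qquad y^n/g^m\in W\ \text{ if }\ n/m<\rho.$$
We claim that the closed set $Y_\rho=\mathcal V(y)\cup Z_\rho$ meets $\mathcal U(x)$ for every $x\in F\setminus A$.

If $x\notin S$, then $\mathcal U(x)$ meets $\mathcal V(y)$. So suppose $x\in S$, and choose $W\in\mathcal U(x)\subseteq\mathcal U(y)$. Given finitely many of the conditions defining $Z_\rho$, choose a fraction $n/m$ that lies on the same side as $\rho$ of each fraction occurring in them. By Lemmas 3.6 and 3.5(1), there is $W'\in\mathcal U(x)$ in which $g^m/y^n$ is a unit. Since $1/y\in W'$, the identity
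$$(g^{m'}/y^{n'})^m=(g^m/y^n)^{m'}\,y^{\,nm'-n'm}$$
shows that $W'$ satisfies the given conditions. These conditions are patch closed and $\mathcal U(x)$ is patch compact, so $\mathcal U(x)$ meets $Z_\rho$. This proves the claim.

Thus each $Y_\rho$ contains a minimal closed $C$-representation. If $\rho<\rho'$, choose $m,n$ with $\rho<n/m<(n+1)/m<\rho'$. Every member of $Z_\rho\cap Z_{\rho'}$ contains $(g^m/y^n)(y^{n+1}/g^m)=y$. Hence $Y_\rho\cap Y_{\rho'}=\mathcal V(y)$, which is not a $C$-representation. So distinct real numbers give distinct minimal $C$-representations, and (2) fails. ∎

**Corollary 3.8.** *Suppose $C$ is an integrally closed ring satisfying Theorem 3.7(3), and let $\Gamma$ be the set of $C$-critical valuation rings.*

1. *A subset $Z$ of $\mathfrak X$ is a $C$-representation if and only if $\Gamma\subseteq\overline Z$.*
2. *A member $V$ of a $C$-representation $Z$ is strongly irredundant in $Z$ if and only if $V\in\Gamma$ and $V$ is isolated in $Z$.*
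3. *$A$ has a strongly irredundant $C$-representation if and only if the isolated points of $\operatorname{Min}\Gamma$ are dense in $\operatorname{Min}\Gamma$. In that case they form the only one.*

*Proof.* By Theorem 3.7, $\Gamma$ is the smallest closed $C$-representation. This gives (1). Now apply Theorem 2.1 and Corollary 2.2. ∎

**Remark 3.9.** Minimal representations correspond bijectively to maximal Kronecker function rings [12, (4.14)]. So Theorem 3.7 also characterizes the integrally closed domains that have a unique maximal Kronecker function ring.

The known case of a $v$-domain $A$ with quotient field $F$ follows at once. For such a domain $(II^{-1})^{-1}=A$ for every nonzero finitely generated fractional ideal $I$ [3]. If $S\cap gS=A\cap gA$ and $I=A+g^{-1}A$, then $I^{-1}=A\cap gA$ is an $S$-module. Hence $S\subseteq(II^{-1})^{-1}=A$.

The same lemmas decide when an individual strongly irredundant valuation ring is critical.

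**Theorem 3.10.** *Suppose $C$ is a ring. Let $V$ be strongly irredundant in a $C$-representation $Z$, and let $B=C\cap\bigcap_{W\in Z\setminus\{V\}}W$. If $V[y]$ is a localization of $C\cap S(y)$ for every $y\in B\setminus A$, then $V$ is $C$-critical. The converse holds if $C$ is integrally closed.*

*Proof.* For $y\in B\setminus A$ we have $y\notin V$ and $C\cap S(y)\subseteq B$.

Assume the localization condition, and let $y\in B\setminus A$ and $0\ne g\in F$. One of $g,1/g$ lies in $V[y]$, so it has the form $a/b$ with $a,b\in C\cap S(y)$ and $b$ a unit of $V[y]$. By $(*)$, multiplying $a$ and $b$ by a power of $y$ makes $b\notin A$. Hence $C\cap S(y)$ is ample for every $y\in B\setminus A$.

Let $O$ be a basic open neighborhood of $V$. By strong irredundance, $(Z\setminus\{V\})\cup(\mathcal V(V)\setminus O)$ is not a $C$-representation. So its closure, which contains $\overline Z\setminus O$, misses $\mathcal U(y)$ for some $y\in C\setminus A$. Then $y\in B$ and $\overline Z\cap\mathcal U(y)\subseteq O$. By Lemma 3.4, $O$ meets every closed $C$-representation. Since $O$ was arbitrary, $V$ is $C$-critical.

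Conversely, suppose $C$ is integrally closed and $V$ is $C$-critical. Let $y\in B\setminus A$ and $S=S(y)$, so that $V\cap S=A$. Let $\mathfrak p$ be the center of $V[y]$ in $S$, and suppose $S_{\mathfrak p}\ne V[y]$. Being properly dominated by $V[y]$, the ring $S_{\mathfrak p}$ is not a valuation ring of $F$. So there is $g$ with $g,1/g\notin S_{\mathfrak p}$.

For $n=0,1$, Lemma 3.5(1) gives $W_n$ such that $W_n\cap S=A$ and $g/y^n$ is a unit in $W_n$. The closed $C$-representation $\mathcal V(y)\cup\mathcal V(W_n)$ contains $V$, so $W_n\subseteq V$. Then $g$ and $g/y$ are both units in $V$, contrary to $y\notin V$. ∎

**Remark 3.11.** Theorem 3.7 is an exact criterion for the uniqueness of minimal representations. For strongly irredundant representations it gives a sufficient condition. We do not know whether a ring with several minimal representations can have exactly one strongly irredundant representation.

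## 4 Dimension two and generalizations of Krull domains

In this section we assume in addition that $A$ has quotient field $F$. The *valuative dimension* of a domain is the supremum of the Krull dimensions of its overrings. For a Noetherian domain it equals the Krull dimension [4, §30].

For integrally closed overrings $A\subsetneq C$ of a two-dimensional Noetherian domain, Olberding [10] proved that strongly irredundant $C$-representations are unique provided they are Noetherian or consist of valuation rings of rank two; see also [12, Remark 5.2]. Neither proviso is needed, and neither is the Noetherian base ring. The conclusion also applies to rings that have no irredundant representation.

**Theorem 4.1.** *Suppose $A$ is an intersection of localizations $A_P$, each of valuative dimension at most $2$. If $C$ is an integrally closed ring, then $A$ has a unique minimal $C$-representation and at most one strongly irredundant $C$-representation.*

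*Proof.* Suppose Theorem 3.7(3) fails. As in the proof of that theorem, $S(y)\cap gS(y)=A\cap gA$ for some $y\notin A$ and $g\ne0$. Choose one of the given localizations $A_P$ with $y\notin A_P$, and a valuation overring $W$ of $A_P$ with $y\notin W$.

By Lemma 3.6, the center of $W[y]$ in $S(y)$ contains $A\cap gA$. This ideal is nonzero because $A$ has quotient field $F$. Lemmas 3.6 and 3.5(2) now give an overring of $A_P$ of dimension at least $3$, a contradiction. So Theorem 3.7 and Corollary 3.8 apply. ∎

**Corollary 4.2.** *Let $A$ be an integrally closed overring of a two-dimensional Noetherian domain. Then $A$ is the intersection of its critical valuation overrings and has a unique maximal Kronecker function ring. For each integrally closed overring $C\neq A$ it has at most one strongly irredundant $C$-representation.* ∎

**Example 4.3.** The hypotheses on the dimension and on $C$ in Theorem 4.1 are both sharp. Let $L$ be a rational function field over a field $k$, let $M$ be the maximal ideal of $L[t]_{(t)}$, and let $A=k+M$. This ring is integrally closed and has valuative dimension $1+\operatorname{tr.deg}_kL$.

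(1) Let $L=k(u,v)$ and $S=k[u]+M$. Then $S\cap vS=M=A\cap vA$. So $A$, which has valuative dimension $3$, has at least $2^{\aleph_0}$ minimal representations. Strongly irredundant representations also fail to be unique in dimension three [10, Example 6.2].

(2) Let $L=k(u)$, and let $C=k[u+u^{-1}]+M$, which is not integrally closed. Each of $k[u]_{(u)}+M$ and $k[u^{-1}]_{(u^{-1})}+M$ is by itself a strongly irredundant $C$-representation of $A$, although $A$ has valuative dimension $2$.

For valuation rings of rank one, no restriction on the dimension of $A$ or the integral closedness of $C$ is required.

**Theorem 4.4.** *Suppose $C$ is a ring. A rank one valuation ring that is irredundant in some $C$-representation of $A$ is $C$-critical. Consequently, an irredundant $C$-representation by rank one valuation rings is the only strongly irredundant $C$-representation of $A$.*

*Proof.* Let $V$ be such a valuation ring. Since $\mathcal V(V)=\{V,F\}$, it is strongly irredundant. If $y\notin V$, then $V[y]=F$ is a localization of every overring of $A$. So $V$ is $C$-critical by Theorem 3.10. In the second assertion the $C$-critical valuation rings therefore form a $C$-representation, and Corollary 2.2 applies. ∎

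The finite character case of the next corollary is due to Heinzer and Ohm [7, Corollary 1.4]. Here and in Section 5 we use that if $Z$ is quasicompact in the Zariski topology, then $\overline Z$ is the set of valuation rings that contain a member of $Z$ [11, Proposition 2.2].

**Corollary 4.5.** *Suppose $C$ is a ring and $Z$ is a Zariski quasicompact $C$-representation by rank one valuation rings. Then $Z$ contains every rank one valuation ring that is irredundant in some $C$-representation. If $Z$ has finite character, these valuation rings form a $C$-representation.*

*Proof.* Since $\overline Z=Z\cup\{F\}$, the first assertion follows from Theorem 4.4. If $Z$ has finite character, then $\overline Z$ contains an irredundant $C$-representation [12, Corollary 5.3], and $F$ is not a member of it. ∎

## 5 Existence of strongly irredundant representations

In this section $\operatorname{Zar}(F)$ is the set of all valuation rings of $F$ with the inverse topology, and $\mathcal U(x)$ and $\mathcal V(x)$ are formed in $\operatorname{Zar}(F)$. An *antichain* is a set of pairwise incomparable valuation rings.

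The closure of a $C$-representation is known to contain a strongly irredundant one if the given representation is Noetherian [12, Theorem 5.1] or is countable and patch closed [12, (4.8)]. The next theorem identifies the precise condition behind both results. It parallels the relation between weakly scattered spaces and essential primes in frames [9]. Perfect representations of certain local rings were obtained by a different method in [13].

**Theorem 5.1.** *The following are equivalent for a closed subset $X$ of $\operatorname{Zar}(F)$.*

1. *Every nonempty antichain in $X$ has an isolated point.*
2. *For all $A$ and $C$ as in Section 3, the closure of every $C$-representation $Z\subseteq X$ of $A$ contains a strongly irredundant $C$-representation of $A$.*
3. *Every closed set $Y\subseteq X$ with $\bigcap_{V\in Y}V\neq F$ contains an irredundant representation of the ring $\bigcap_{V\in Y}V$.*

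*If these conditions fail, then $X$ contains an antichain of cardinality $2^{\aleph_0}$.*

*Proof.* (1) ⇒ (2) Let $Y\subseteq\overline Z$ be a minimal closed $C$-representation. Each nonempty open subset of $\operatorname{Min}Y$ is an antichain, so it contains an isolated point of $\operatorname{Min}Y$. Apply Corollary 2.2.

(2) ⇒ (3) Take $C=F$.

(3) ⇒ (1) Suppose $P_0\subseteq X$ is a nonempty antichain without isolated points, and let $P=\operatorname{Min}\overline{P_0}$. If an open set $O$ met $P$ in a single point $V$, then $O\cap\overline{P_0}$ would lie in the chain $\mathcal V(V)$, and $O$ would meet $P_0$ in a single point. So $P$ has no isolated points. The same holds in the patch topology, since the two topologies agree on $P$.

For each finite word $\sigma$ in the letters $0,1$ we construct $0\ne x_\sigma\in F$ and a patch clopen subset $N_\sigma$ of $X$ meeting $P$ such that:

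(a) $N_\sigma\subseteq\mathcal U(x_\sigma)$, and $N_\sigma\subseteq\mathcal V(x_\tau)$ for every word $\tau\neq\sigma$ of the same length;

(b) $N_\tau\subseteq N_\sigma\cap\mathcal V(x_\tau/x_\sigma)$ if $\tau$ is $\sigma0$ or $\sigma1$.

For the empty word, choose $x_\emptyset$ outside some member of $P$ and let $N_\emptyset=X\cap\mathcal U(x_\emptyset)$. Suppose the words of length $n$ have been treated. For each such word $\sigma$, choose distinct $V_{\sigma0},V_{\sigma1}\in N_\sigma\cap P$. The $N_\sigma$ are disjoint, so the $V_\tau$ form a finite antichain. Their intersection $B$ is a Bézout domain whose localizations at maximal ideals are exactly the $V_\tau$ [8, Theorem 107].

Fix $\tau\in\{\sigma0,\sigma1\}$. Choose $u\in B$ that is a nonunit in $V_\tau$ and a unit in the other $V_{\tau'}$. Choose $u'\in B$ with $u'V_\tau=x_\sigma^{-1}V_\tau$. Write $(u,u')B=tB$ and put $x_\tau=1/t$. Then $x_\tau\notin V_\tau$, $x_\tau/x_\sigma\in V_\tau$, and $x_\tau\in V_{\tau'}$ for $\tau'\ne\tau$. Hence the sets
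$$N_\tau=N_\sigma\cap\mathcal U(x_\tau)\cap\mathcal V(x_\tau/x_\sigma)\cap\bigcap_{\tau'\ne\tau}\mathcal V(x_{\tau'})$$
contain the respective $V_\tau$ and satisfy (a) and (b).

For each infinite word, use patch compactness to choose a valuation ring lying in $N_\sigma$ for all its initial segments $\sigma$. By (a), these rings form an antichain $K\subseteq X$ of cardinality $2^{\aleph_0}$. This proves the last assertion.

By (a) and (b), $K$ is contained in the closed sets $\mathcal V(x_{\sigma0})\cup\mathcal V(x_{\sigma1})$ and $\mathcal V(x_\tau)\cup\mathcal V(x_\tau/x_\sigma)$, where $\tau\in\{\sigma0,\sigma1\}$. So is $\overline K$. Therefore the sets $O_\sigma=\overline K\cap\mathcal U(x_\sigma)$ satisfy
$$O_{\sigma0}\cap O_{\sigma1}=\emptyset,\qquad O_{\sigma0}\cup O_{\sigma1}\subseteq O_\sigma.$$
Each $O_\sigma$ is nonempty and quasicompact. By Zorn's Lemma there is a closed set $Y\subseteq\overline K$ that is minimal with respect to meeting every $O_\sigma$. Let $A=\bigcap_{V\in Y}V$, so that no $x_\sigma$ lies in $A$.

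Suppose $Z\subseteq Y$ is a representation of $A$ with an irredundant member $V$. Since $Z$ meets every $O_\sigma$, we have $\overline Z=Y$. The closure of $Z\setminus\{V\}$ is not a representation, so it is a proper subset of $Y$ and misses some $O_\sigma$. Hence $Y\cap O_\sigma$ lies in the chain $\mathcal V(V)$. But $Y\cap O_\sigma$ contains a member of $O_{\sigma0}$ and a member of $O_{\sigma1}$, and the smaller of the two would lie in both sets. This contradiction shows that (3) fails. ∎

If $Z$ is Noetherian, then every antichain in $\overline Z$ is discrete by [12, Theorem 2.5], so condition (1) holds. The countable case admits the following extension.

**Corollary 5.2.** *If $A$ has a Zariski quasicompact $C$-representation $Z$ with $|Z|<2^{\aleph_0}$, then $\overline Z$ contains a strongly irredundant $C$-representation of $A$.*

*Proof.* Every member of $\overline Z$ contains a member of $Z$, and incomparable valuation rings cannot contain the same one. So antichains in $\overline Z$ have at most $|Z|$ elements, and Theorem 5.1 applies. ∎

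## 6 Prüfer $v$-multiplication domains

For a nonempty set $Y$ of valuation rings of $F$, its Kronecker function ring is $\operatorname{Kr}(Y)=\bigcap_{V\in Y}V^*$, where $V^*$ is the Gauss extension of $V$ to a simple transcendental extension of $F$. If $Y$ is closed, then $\operatorname{Kr}(Y)$ is a Bézout domain, and $V\mapsto V^*$ is a homeomorphism from $Y$ onto its space of valuation overrings [11, Proposition 5.6], [12, Section 4]. We also use that a valuation overring of a domain is critical whenever it is a localization of that domain [12, Proposition 4.11].

Gilmer and Heinzer [5, p. 310] asked whether the maximal Kronecker function ring of a $v$-domain must be an irredundant intersection of valuation rings when the domain itself is one. The answer is affirmative if the domain has a *strongly* irredundant representation [12, Remark 6.2]. In general it is negative, even for Prüfer $v$-multiplication domains.

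Let $D$ be the ring of all algebraic integers and $K$ its quotient field. Then $D$ is a one-dimensional Bézout domain with infinite residue fields. So $A=D[T]$ is a GCD domain, hence a Prüfer $v$-multiplication domain and a $v$-domain.

**Theorem 6.1.** *The ring $A=D[T]$ is an irredundant intersection of valuation overrings. It has no strongly irredundant representation, and its maximal Kronecker function ring has no irredundant representation.*

*Proof.* Enumerate $K=\{b_1,b_2,\dots\}$ and $K[T]\setminus A=\{f_1,f_2,\dots\}$. For each $n$, choose a maximal ideal $\mathfrak m_n$ of $D$ with $f_n\notin D_{\mathfrak m_n}[T]$. Write $f_n=c_nf_n^*$, where $c_n\notin D_{\mathfrak m_n}$ and $f_n^*\in D_{\mathfrak m_n}[T]$ has nonzero reduction modulo $\mathfrak m_n$.

We choose $a_n\in D$ recursively. We require that its residue modulo $\mathfrak m_n$ not be a root of the reduction of $f_n^*$, and that it differ from the residues of those of $b_1,\dots,b_n,a_1,\dots,a_{n-1}$ that lie in $D_{\mathfrak m_n}$. Then the $a_n$ are distinct, and
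$$f_n(a_n)\notin D_{\mathfrak m_n},\qquad a_n\neq b_k\ \text{ and }\ \frac1{a_n-b_k}\in D_{\mathfrak m_n}\quad\text{for }k\le n.\tag{2}$$

For $b\in K$ let $W_b=K[T]_{(T-b)}$. Define valuation overrings of $A$ by
$$V_b=\begin{cases}\{\phi\in W_b:\phi(b)\in D_{\mathfrak m_n}\}&\text{if }b=a_n,\\ W_b&\text{if $b$ is not among the }a_n.\end{cases}$$
Their intersection lies in $\bigcap_bW_b=K[T]$ and contains no $f_n$, so it equals $A$. Given $b=b_k$, choose $0\ne c\in D$ such that $c/(a_n-b)\in D$ for all $n<k$ with $a_n\ne b$. By (2), $c/(T-b)$ lies in $V_{b'}$ for every $b'\ne b$. It does not lie in $V_b$. So $\{V_b:b\in K\}$ is an irredundant representation.

For a maximal ideal $\mathfrak m$ of $D$, let $G_{\mathfrak m}=A_{\mathfrak mA}$, the Gauss extension of $D_{\mathfrak m}$. The $W_b$ and the $G_{\mathfrak m}$ together form a representation $E$ of $A$ by localizations of $A$. Hence $Y=\overline E$ is the unique minimal closed representation of $A$, and $\operatorname{Kr}(Y)$ is its maximal Kronecker function ring.

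We claim that $Y$ has no dense discrete subset. Suppose $Z$ is one. Since $\mathcal U(1/2)$ meets $Y$, there are $V\in Z$ and an open set $O\subseteq\mathcal U(1/2)$ with $O\cap Z=\{V\}$. Then $O\cap Y\subseteq\mathcal V(V)$ is a chain. The set $O$ meets $E$ and contains no $W_b$, so for some $\mathfrak m$ and some $\phi_i\in K(T)$,
$$G_{\mathfrak m}\in\mathcal U(\phi_1)\cap\dots\cap\mathcal U(\phi_r)\subseteq O.$$

Let $L$ be a number field with $\phi_1,\dots,\phi_r\in L(T)$. The prime $\mathfrak m\cap L$ splits in a suitable quadratic extension of $L$, so there is a maximal ideal $\mathfrak m'\ne\mathfrak m$ of $D$ with $\mathfrak m'\cap L=\mathfrak m\cap L$. Then $G_{\mathfrak m'}\cap L(T)=G_{\mathfrak m}\cap L(T)$, so $G_{\mathfrak m'}\in O$. But $G_{\mathfrak m}$ and $G_{\mathfrak m'}$ are incomparable. This contradiction proves the claim.

By the claim and Corollary 2.2, $A$ has no strongly irredundant representation. Finally, every valuation overring of the Bézout domain $\operatorname{Kr}(Y)$ is a localization of it, hence critical. An irredundant representation of $\operatorname{Kr}(Y)$ would therefore be a dense discrete subset of a space homeomorphic to $Y$, which the claim rules out. ∎
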